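\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Lagrangian immersions without attached Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gromov's theorem on attached holomorphic discs does not extend to arbitrary Lagrangian immersions. For $n\ge 2$, every regular homotopy class of compact Lagrangian immersions in $\cx^n$ contains a smooth immersion which intersects itself along a single segment and bounds no compact Riemann surface. If the self-intersection set is totally disconnected, an attached disc always exists.
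\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of Riemann surfaces with boundary on an immersed Lagrangian submanifold of $\cx^n$. Gromov \cite{Gr} proved that a compact embedded Lagrangian submanifold contains the boundary of a nonconstant holomorphic disc. This disc explains why the polynomially convex hull is nontrivial, and it gives the basic obstructions to Lagrangian embeddings. Immersions are far more plentiful: by the Gromov--Lees theorem \cite{Le,EM}, a compact $n$-manifold has a Lagrangian immersion into $\cx^n$ whenever its complexified tangent bundle is trivial. As recorded in \cite[\S 1]{SS1}, Gromov asserted that his method produces a disc for every such immersion as well.

This has been confirmed under restrictions on the self-intersections. Ivashkovich and Shevchishin \cite{IS} treated weakly transverse ones. Shafikov and Sukhov \cite[Thm 1.4]{SS1} treated immersions with finitely many self-intersection points, near each of which the image is locally polynomially convex. For an arbitrary immersion they obtained, by the method of Alexander \cite{Al1}, a disc of finite area which is attached along the whole circle except one point. They asked \cite[\S 3]{SS2} whether some disc is always attached along the entire circle. We show that the answer is negative, even if surfaces of any genus are allowed, and we find the least topological dimension of the self-intersection set of a counterexample.

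Throughout, compact manifolds have no boundary, ``smooth'' means $C^\infty$, and ``length'' means the Hausdorff measure $\mathcal H^1$. For an immersion $\iota:M\to\cx^n$ with image $L$, we denote by $\Sing(L)$ the set of points having more than one preimage.

\begin{defn}
A {\it Riemann surface attached to $L$} is a nonconstant continuous map $f:\Sigma\to\cx^n$ of a compact connected bordered Riemann surface, holomorphic in the interior, with $f(\partial\Sigma)\subset L$. A {\it complex curve with boundary in $L$} is a bounded irreducible one-dimensional closed analytic subset $X$ of $\cx^n\setminus L$. Its boundary is $\partial X=\overline X\setminus X$.
\end{defn}

We do not assume that the area is finite, or that the boundary lifts to $M$. Our main result is as follows.

\begin{theorem}\label{t.main}
Let $n\ge 2$. Every Lagrangian immersion of a compact $n$-manifold into $\cx^n$ is homotopic, through Lagrangian immersions, to a smooth exact one whose image $L$ has the following properties:
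\begin{itemize}
\item[(i)] $\Sing(L)$ is a straight segment;
\item[(ii)] no Riemann surface, and in particular no disc, is attached to $L$;
\item[(iii)] every complex curve with boundary in $L$ has boundary of infinite length;
\item[(iv)] every compact connected subset of $L$ of finite length is polynomially convex.
\end{itemize}
\end{theorem}

\begin{cor}\label{c.ex}
For every $n\ge2$ there is a smooth Lagrangian immersion of $S^n$ into $\cx^n$, at most two-to-one, with no attached Riemann surface. Every compact orientable surface has a smooth Lagrangian immersion into $\cx^2$ with no attached Riemann surface.
\end{cor}

Alexander \cite{Al2} found a totally real torus in $\cx^2$ without attached discs. It does bound an annulus, and Duval and Gayet \cite{DG} asked whether every totally real torus in $\cx^2$ bounds a compact Riemann surface. The corollary shows that this fails for immersed tori. Their question concerns embedded tori, and we do not settle it. Gromov's theorem is also known to fail for isotropic manifolds of lower dimension \cite{Gu}, and exact Lagrangian embeddings exist once conical points or open Whitney umbrellas are allowed \cite{EMu,NS}. The case of immersions is different, since a disc of finite area is always present.

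The segment in Theorem \ref{t.main} cannot be replaced by a set of topological dimension zero.

\begin{theorem}\label{t.pos}
Let $L$ be the image of a smooth Lagrangian immersion of a compact $n$-manifold into $\cx^n$. If $\Sing(L)$ is totally disconnected, then there is a nonconstant analytic disc, continuous on $\overline\D$, with boundary in $L$.
\end{theorem}

Here $\D$ is the unit disc. Thus the convexity hypothesis of \cite[Thm 1.4]{SS1} can be dropped, and the finite set can be replaced, for instance, by a Cantor set. The proofs also show how Gromov's removable singularity theorem breaks down for immersions.

\begin{cor}\label{c.rem}
For $L$ as in Theorem \ref{t.main}, there is a bounded analytic disc of finite area, smooth on $\overline\D\setminus\{1\}$ and mapping $\partial\D\setminus\{1\}$ to $L$, whose cluster set at $1$ is a nondegenerate segment.
\end{cor}

The idea behind Theorem \ref{t.main} is the classical fact that a gradient line of a smooth function need not converge \cite{PM}. Siefring \cite{Si} used this fact to construct finite energy pseudoholomorphic planes with more than one asymptotic limit. Here one badly behaved curve is not enough: we have to control all curves, with no bound on area or topology. We first move all double points into one fibre of $\cx^n=T^*\rl^n$. We then spread its base point into a segment, along which all sheets are tangent to $\rl^n$ to infinite order. This makes the polynomially convex hull very thin near the segment. The segment is surrounded by infinitely many pairs of walls, and Stokes' formula forces a curve which gets between two walls to travel a definite distance sideways. This last step is a form of the integrated maximum principle of Abouzaid and Seidel \cite[Lem. 7.2]{AS}.

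\section{Background}

\subsection{Lagrangian immersions}
Write $z=x+iy$ with $x,y\in\rl^n$, and $a\cdot b=\sum a_jb_j$ for real or complex vectors. Let $\B(p,r)$ be the open ball in $\cx^n$ with centre $p$ and radius $r$. Put $\omega=\sum dx_j\wedge dy_j$ and $d^c=i(\overline\partial-\partial)$, so that
$$
d^cu=\nabla_xu\cdot dy-\nabla_yu\cdot dx .
$$
For real $u$ the form $du\wedge d^cu$ is nonnegative on complex curves.

An immersion $\iota$ of a compact $n$-manifold $M$ into $\cx^n$ is {\it Lagrangian} if $\iota^*\omega=0$, and {\it exact} if $\iota^*(y\cdot dx)$ is exact. Both properties are preserved by symplectomorphisms of $\cx^n$ and by the maps $(x,y)\mapsto(sx,ty)$ with $s,t>0$. The set $\Sing(L)$ is compact, and $L\setminus\Sing(L)$ is a closed submanifold of $\cx^n\setminus\Sing(L)$.

By a {\it regular homotopy} we mean a homotopy through Lagrangian immersions. By the $h$-principles for Lagrangian and Legendrian immersions \cite{Le,EM}, every Lagrangian immersion is regularly homotopic to an exact one. After a small exact perturbation its self-intersections are finitely many transverse double points. There is at least one, since compact exact Lagrangian embeddings into $\cx^n$ do not exist \cite{Gr}.

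\subsection{Complex curves and hulls}\label{s.curves}
The polynomially convex hull of a compact set $K$ is denoted by $\widehat K$. If $K$ is connected and has finite length, then $\widehat K\setminus K$ is either empty or a purely one-dimensional analytic subset of $\cx^n\setminus K$. This is a theorem of Alexander \cite{Al0}.

Let $L$ be the image of a compact Lagrangian immersion. A {\it proper curve} is a bounded nonconstant proper holomorphic map $f:S\to\cx^n\setminus L$ of a connected Riemann surface. By Remmert's theorem its image $X$ is a complex curve with boundary in $L$. Conversely, the normalization of any such $X$ is a proper curve. The maximum principle gives
\begin{equation}\label{e.max}
\overline X\subset\widehat{\partial X}\subset\widehat L .
\end{equation}

The set $L$ is a finite union of compact pieces of totally real submanifolds, so by Baire's theorem it contains no nonconstant analytic disc. Hence, for a Riemann surface $f:\Sigma\to\cx^n$ attached to $L$, the set $\Sigma\setminus f^{-1}(L)$ is not empty. The restriction of $f$ to any of its components is a proper curve.

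\subsection{Stokes' formula}
The next lemma is of a standard type, cf.\ \cite{Ch}. We include a proof because no boundary regularity of $X$ is assumed. Recall that the squared distance to a smooth totally real submanifold is smooth and strictly plurisubharmonic near the submanifold.

\begin{lemma}\label{l.stokes}
Let $\Lambda$ be a closed smooth Lagrangian submanifold of an open set $O\subset\cx^n$, and let $X$ be a purely one-dimensional closed analytic subset of $O\setminus\Lambda$. Then $X$ has finite area in every compact subset of $O$. If $\alpha$ is a smooth $1$-form with compact support in $O$ whose pull-back to $\Lambda$ vanishes, then $\int_Xd\alpha=0$.
\end{lemma}

\begin{proof}
Let $\rho=\dist(\cdot,\Lambda)^2$ and $p\in\Lambda$. Choose $r$ so that $\rho$ is smooth and strictly plurisubharmonic near $\overline{\B(p,3r)}\subset O$. Take a smooth $w\ge0$ equal to $0$ on $\B(p,r)$ and to $1$ outside $\B(p,2r)$. For small $c>0$ the function $v=\rho-cw$ is plurisubharmonic on $\B(p,3r)$. Let $\theta\ge0$ be smooth, compactly supported in $\B(p,3r)$, and equal to $1$ on $\B(p,2r)$.

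Put $v_\e=m_\e\circ v$, where $m_\e$ is smooth and convex, vanishes on $(-\infty,\e]$, and has derivative $1$ on $[2\e,\infty)$. Then $v_\e$ is plurisubharmonic and vanishes near $\Lambda$. The current of integration over $X$ is closed in $O\setminus\Lambda$, so
$$
\int_{X\cap\B(p,r)\cap\{\rho>2\e\}}dd^c\rho\ \le\ \int_X\theta\,dd^cv_\e=-\int_Xd\theta\wedge d^cv_\e .
$$
The last integrand is bounded uniformly in $\e$. It is supported in the compact subset $\{\rho\ge c\}\cap\operatorname{supp}\theta$ of $O\setminus\Lambda$. Letting $\e\to0$ proves the first assertion.

Along $\Lambda$ the form $\alpha$ is a section of the conormal bundle. Hence there is a smooth function $G$ with compact support in $O$ such that $\alpha_0=\alpha-dG$ vanishes at every point of $\Lambda$. Then $|\alpha_0|\le C\sqrt\rho$. Let $\kappa_\e=\kappa(\rho/\e^2)$, where $\kappa$ is smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. For small $\e$,
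$$
0=\int_Xd(\kappa_\e\alpha_0)=\int_X\kappa_\e\,d\alpha+\int_Xd\kappa_\e\wedge\alpha_0 .
$$
The last term is bounded by a constant times the area of $X\cap\operatorname{supp}\alpha_0\cap\{\rho\le\e^2\}$, which tends to zero.
\end{proof}

\subsection{The disc theorem}\label{s.disc}
We use the theorem of Palais \cite{Pa} in the following form. {\it Let $\Omega\subset\rl^n$, $n\ge2$, be a connected open set, and let $U^+,U^-\subset\Omega$ be disjoint open sets diffeomorphic to $\rl^n$. Let $e^\pm:U^\pm\to\Omega$ be orientation preserving embeddings with disjoint images, and let $W^\pm\subset U^\pm$ be compact. Then some compactly supported diffeomorphism of $\Omega$ agrees with $e^\pm$ near $W^\pm$.} The usual statement deals with one closed ball. One applies it twice, using that the complement of a smoothly embedded closed ball in $\Omega$ is connected.

\section{Construction of the immersion}\label{s.con}

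In this section and the next, $n\ge2$ and a Lagrangian immersion $\iota_0:M\to\cx^n$ is fixed.

\subsection{Reduction to homogeneous sheets}

\begin{lemma}\label{l.hom}
There exist a compact set $L'\subset\{|x|\ge5\}$ and smooth functions $g_1,\dots,g_N$ on $\rl^n\setminus\{0\}$, $N\ge2$, with the following properties.
\begin{itemize}
\item[(a)] The $g_i$ are positively homogeneous of degree one, and their gradients are pairwise distinct at every point.
\item[(b)] If $F_1,\dots,F_N$ are smooth on $\rl^n$ and $F_i=g_i$ for $|x|\ge4$, then
\begin{equation}\label{e.L}
L'\cup\bigcup_{i=1}^N\{y=\nabla F_i(x),\ |x|<5\}
\end{equation}
is the image of an exact immersion regularly homotopic to $\iota_0$. Its self-intersection points are the points common to two of the $N$ graphs.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1. Moving the double points into one fibre.} We may assume that $\iota_0$ is exact and that its self-intersections are finitely many transverse double points $a_j+ib_j$. After multiplication by a suitable $e^{i\vartheta}$ the vectors $b_j$ are distinct. Choose a smooth function $G_0(y)$ such that the Lagrangian graph $\{x=\nabla G_0(y)\}$ passes through each double point and is transverse there to both branches. This is a condition on the $2$-jets of $G_0$ at the points $b_j$. For $t=(t_0,t')\in\rl\times\rl^n$ put
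$$
G_t(y)=G_0(y)+(t_0+t'\cdot y)\prod_j|y-b_j|^4 .
$$
Write $\iota_0(p)=x(p)+iy(p)$ and consider $\Psi(p,t)=x(p)-\nabla G_t(y(p))$. At a zero of $\Psi$ where $y(p)$ is none of the $b_j$, the derivative in $t$ is surjective. At any other zero, $\iota_0(p)$ is a double point, and the derivative in $p$ is surjective by the choice of $G_0$. By Sard's theorem, $0$ is a regular value of $\Psi(\cdot,t)$ for some $t$.

Compose $\iota_0$ with the symplectomorphism $(x,y)\mapsto(x-\nabla G_t(y),y)$, which is symplectically isotopic to the identity. Now all double points lie in the fibre $\{x=0\}$, and the immersion is transverse to this fibre. Over a small ball centred at $x=0$ it therefore consists of $N\ge2$ graphs $y=\nabla f_i(x)$. They are pairwise disjoint over $x\neq0$. If $i\ne j$ and $\nabla f_i(0)=\nabla f_j(0)$, then the Hessian of $f_i-f_j$ at $0$ is nondegenerate. In all cases
\begin{equation}\label{e.sep}
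|\nabla f_i(x)-\nabla f_j(x)|\ge c|x|,\qquad i\ne j,
\end{equation}
near $0$, for some $c>0$.

{\it Step 2. Making the sheets homogeneous.} Write $f_i=f_i(0)+v_i\cdot x+H_i+R_i$, where $H_i$ is a quadratic form and $R_i=O(|x|^3)$. Multiply $R_i$ by $\kappa(|x|/\delta)$, with $\kappa$ as in the proof of Lemma \ref{l.stokes}. The gradient changes only for $|x|\le\delta$, and by at most $C|x|^2$, with $C$ independent of $\delta$. For small $\delta$ the graphs remain disjoint over $x\ne0$, by \eqref{e.sep}. So we may assume that $R_i=0$ near the origin.

Let $m$ be a smooth function on $(0,\infty)$ with $m'>0$, such that $m(r)=r$ for $r\le1/2$ and $m(r)=r^2$ for $r\ge1$. For a new small $\delta$, let $\tilde f_i$ be obtained from $f_i$ by replacing $H_i(x)$ with
$$
\delta^2m(|x|/\delta)\,H_i(x/|x|).
$$
Nothing changes for $|x|\ge\delta$. For $0<|x|\le\delta$ we have $\nabla\tilde f_i=v_i+O(\delta)$, so $\nabla\tilde f_i\ne\nabla\tilde f_j$ there if $v_i\ne v_j$. If $i\neq j$ and $v_i=v_j$, the form $H=H_i-H_j$ is nondegenerate. The radial derivative of $\tilde f_i-\tilde f_j$ vanishes only where $H(x/|x|)=0$, and at such points the gradient of $H$ along the unit sphere is not zero. Thus the gradients of the $\tilde f_i$ are pairwise distinct for $x\ne0$.

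Near the origin $\tilde f_i$ is the sum of a constant and the homogeneous function $g_i=v_i\cdot x+\delta|x|H_i(x/|x|)$. This gives (a). After applying $(x,y)\mapsto(sx,y)$ with $s$ large, this description of $\tilde f_i$ holds for $0<|x|<6$. Let $L'$ be the part of the modified image lying in $\{|x|\ge5\}$. If we replace $g_i$ by $F_i$, then $\tilde f_i$ becomes a smooth function which differs from the rescaled $f_i$ by a function with compact support in the ball. Linear interpolation between the two is a regular homotopy through exact immersions. This gives (b).
\end{proof}

\subsection{Spreading a point into a segment}
Write $x=(x_1,x')$ and let
$$
I=[-1,1]\times\{0\}\subset\rl^n\subset\cx^n .
$$
Take a smooth function $\gamma:\rl^n\to[0,1]$, supported in $\{|x|<2\}$ and equal to $1$ exactly on $I$. Take also a smooth function $\xi\ge0$ on $\rl$, supported in $(2,3)$ and of integral one. Put
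$$
b(x)=1-\gamma(x)+\xi(x_1)\int_0^\infty\gamma(s,x')\,ds+\xi(-x_1)\int_{-\infty}^0\gamma(s,x')\,ds
$$
and $h_0(x)=\big(\int_0^{x_1}b(s,x')\,ds,\ x'\big)$. Then $h_0$ is smooth, equals the identity for $|x|\ge4$, and maps $I$ to $0$. It maps $\rl^n\setminus I$ diffeomorphically onto $\rl^n\setminus\{0\}$.

For a sequence $\e_k\downarrow0$ consider the quadratic forms
$$
q_k(x)=A_kx\cdot x=\frac{x_1^2}{(1+\e_k)^2}+\frac{x'\cdot x'}{\e_k^2},
$$
where $A_k$ is diagonal. Define solid ellipsoids, their boundaries, and shells by
$$
E_k=\{q_k<1\},\qquad\Gamma_k=\{q_k=1\},\qquad\Omega_k=\{|q_k-1|<\eta_k\}.
$$
We choose $\e_k$ and $\eta_k>0$ inductively so small that
$$
\overline\Omega_k\subset\{|x|<2\}\setminus I,\qquad\overline E_{k+1}\cup\overline\Omega_{k+1}\subset E_k\setminus\overline\Omega_k,
$$
and so that the compact intervals $J_k=\{|h_0(x)|:x\in\overline\Omega_k\}$ satisfy $\max J_{k+1}<\min J_k$. The sets $E_k\cup\Omega_k$ decrease to $I$.

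Put $\sigma_k=(-1)^k$. For $0<\delta_k<\eta_k/5$ we call the compact sets
$$
W_k^\pm=\{x:\ \delta_k\le\pm(q_k(x)-1)\le4\delta_k,\ \ \sigma_kx_1\ge-1/2\}
$$
the {\it walls}. They lie on the two sides of a cap of $\Gamma_k$, and successive caps face in opposite directions.

\begin{prop}\label{p.F}
There exist numbers $\delta_k$ as above, a smooth vector field $V$ on $\rl^n\setminus I$, and smooth functions $F_1,\dots,F_N$ on $\rl^n$ with $F_i=g_i$ for $|x|\ge4$, such that
\begin{itemize}
\item[(a)] the $F_i$ vanish to infinite order on $I$, and their gradients are pairwise distinct off $I$;
\item[(b)] $V\cdot\nabla F_i=F_i$ on $\rl^n\setminus I$;
\item[(c)] $V(x)=\mp A_kx$ near $W_k^\pm$;
\item[(d)] if $k\ge2$, $x\in\Omega_k$ and $|y|\le2\max_i|\nabla F_i(x)|$, then $q_k(y)+|y|^2<\delta_k$.
\end{itemize}
\end{prop}

\begin{proof}
We shall put
\begin{equation}\label{e.FV}
F_i=g_i\circ h,\qquad V=(Dh)^{-1}h,
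\end{equation}
where $h:\rl^n\setminus I\to\rl^n\setminus\{0\}$ is a diffeomorphism equal to the identity for $|x|\ge4$. For any such $h$, property (b) is Euler's identity for $g_i$, and the gradients $\nabla F_i=(Dh)^T(\nabla g_i\circ h)$ are pairwise distinct.

{\it Step 1. The walls.} Fix $k$. The cap $D=\{p\in\Gamma_k:\sigma_kp_1>-3/4\}$ is diffeomorphic to $\rl^{n-1}$. The map $(p,t)\mapsto\exp(tA_k)p$ is a diffeomorphism of $\Gamma_k\times\rl$ onto $\rl^n\setminus\{0\}$. So for small $\tau$ the sets
$$
U^\pm=\{\exp(tA_k)p:\ p\in D,\ 0<\pm t<\tau\}
$$
are disjoint open subsets of $\Omega_k$ diffeomorphic to $\rl^n$.

Choose diffeomorphisms $\Theta^\pm$ of $D$ onto two small open discs in a sphere centred at the origin, such that the closures of these discs are disjoint and lie in $h_0(\Omega_k)$. Define
$$
\phi^\pm\big(\exp(tA_k)p\big)=e^{\mp t}\,\Theta^\pm(p).
$$
For small $\tau$ these are embeddings of $U^\pm$ into $h_0(\Omega_k)$ with disjoint images. Differentiation in $t$ gives
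\begin{equation}\label{e.flow}
D\phi^\pm(x)\,A_kx=\mp\phi^\pm(x).
\end{equation}
Precomposing $\Theta^\pm$ with the reflection $p_2\mapsto-p_2$ if necessary, we make $h_0^{-1}\circ\phi^\pm$ orientation preserving. Now fix $\delta_k$ so small that $W_k^\pm\subset U^\pm$. The shell $\Omega_k$ is connected, so by Section \ref{s.disc} it has a compactly supported diffeomorphism $\psi_k$ equal to $h_0^{-1}\circ\phi^\pm$ near $W_k^\pm$.

Let $h_1=h_0\circ\psi_k$ on each $\Omega_k$, and $h_1=h_0$ elsewhere. This is a diffeomorphism of $\rl^n\setminus I$ onto $\rl^n\setminus\{0\}$. We have $|h_1|\in J_k$ on $\Omega_k$, and $h_1(x)\to0$ as $x\to I$. By \eqref{e.flow}, the field $(Dh_1)^{-1}h_1$ satisfies (c).

{\it Step 2. Smoothness along $I$.} Let $s_k:(0,\infty)\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(0,\max J_{k+1}]$ and to $1$ on $[\min J_k,\infty)$. For positive numbers $a_k$ with sum one, put
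$$
s=\sum_{k\ge1}a_ks_k,\qquad h=s(|h_1|)\,h_1 .
$$
The function $s$ is smooth, positive and nondecreasing, and it equals $1$ on $[\min J_1,\infty)$. Hence $r\mapsto rs(r)$ is a diffeomorphism of $(0,\infty)$, and $h$ is a diffeomorphism of the required kind. On $\Omega_k$ we have $h=c_kh_1$ with the constant $c_k=\sum_{j\ge k}a_j$. A constant factor does not affect $V$, so (c) holds.

By homogeneity,
$$
F_i=\sum_{k\ge1}a_kF_{ik},\qquad F_{ik}=s_k(|h_1|)\;g_i\circ h_1 .
$$
Each $F_{ik}$ is independent of the sequence $(a_j)$. It vanishes near $I$, and so extends by zero to a smooth function on $\rl^n$. On $\Omega_k$ we have $\nabla F_i=c_k\nabla(g_i\circ h_1)$, where the last gradient is bounded on $\Omega_k$. Thus (d) holds provided that $c_k\le\nu_k$ for certain numbers $\nu_k>0$, $k\ge2$, also independent of $(a_j)$. For $j\ge2$ choose $a_j$ with
$$
0<a_j\le2^{-j}\min(1,\nu_2,\dots,\nu_j),\qquad a_j\max_i\|F_{ij}\|_{C^j(\{|x|\le5\})}\le2^{-j},
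$$
and let $a_1=1-\sum_{j\ge2}a_j$. Then (d) holds. The series for $F_i$ converges with all derivatives on $\{|x|\le5\}$, and this proves (a).
\end{proof}

\subsection{The immersion and its hull}
Insert the functions of Proposition \ref{p.F} into \eqref{e.L}, and apply the map $(x,y)\mapsto(x,ty)$ with a small $t>0$. This replaces $F_i$ by $tF_i$ and preserves properties (a)--(d). We keep the notation $F_i$ and denote the resulting set by $L$. We take $t$ so small that $|y|\le1$ on $L$ and the Hessians of the $F_i$ have operator norm at most $1/2$ on $\{|x|\le4\}$.

Then $L$ is the image of a smooth exact immersion regularly homotopic to $\iota_0$, and $\Sing(L)=I$. Put
$$
\mu(x)=\max_i|\nabla F_i(x)|,\qquad Q_a(z)=(z-a)\cdot(z-a)\quad(a\in\rl^n).
$$

\begin{lemma}\label{l.thin}
For $a\in\rl^n$ with $|a|\le2$ and all $z\in L$,
\begin{equation}\label{e.cone}
|y|\le\mu(a)+\tfrac12|x-a|,\qquad\Re Q_a(z)\ge\tfrac12|x-a|^2-2\mu(a)^2 .
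\end{equation}
Every $z\in\widehat L$ with $|x|\le2$ satisfies $|y|\le2\mu(x)$. In particular, if $z\in\widehat L$ and $x\in I$, then $z\in I$.
\end{lemma}

\begin{proof}
If $|x|\le4$, the first inequality follows from the bound on the Hessians. If $|x|>4$, then $|y|\le1\le|x-a|/2$. The second inequality follows from the first, because $\Re Q_a=|x-a|^2-|y|^2$. Applying the definition of the hull to the entire function $\exp(-Q_a)$, we get $\Re Q_a\ge-2\mu(a)^2$ on $\widehat L$. At a point with $x=a$ this says that $|y|^2\le2\mu(x)^2$.
\end{proof}

\section{Complex curves near the segment: proof of Theorem \ref{t.main}}

Let $L$ be the set just constructed. The theorem will be deduced from the following statement.

\begin{prop}\label{p.path}
Let $f:S\to\cx^n\setminus L$ be a proper curve with image $X$. Then $\overline X$ meets $I$. For every large $k$ there is a compact path $\gamma_k$ in $S$ such that $\Re f(\gamma_k)\subset(E_k\cup\Omega_k)\setminus I$ and the oscillation of $\Re f_1$ on $\gamma_k$ is at least $1/8$.
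\end{prop}

Here $f=(f_1,\dots,f_n)$. The main step of the proof concerns the open sets
$$
P_k=\{z\in\cx^n:\ |q_k(x)-1|<5\delta_k,\ \ \sigma_kx_1>-1/2\}.
$$

\begin{lemma}\label{l.pocket}
Let $f$ be a proper curve and $k\ge2$. Let $S'$ be a component of $f^{-1}(P_k)$ containing a point $\zeta_0$ with $\Re f(\zeta_0)\in\Gamma_k$. Then $\sigma_k\Re f_1<-1/4$ at some point of $S'$.
\end{lemma}

\begin{proof}
We omit the index $k$. On $P$ consider the form
$$
\lambda=d\big(V(x)\cdot y\big)-y\cdot dx .
$$
Then $d\lambda=\omega$. The set $L\cap P$ is a closed submanifold of $P$, made up of the graphs $y=\nabla F_i(x)$. By Proposition \ref{p.F}(b), the pull-back of $\lambda$ to the $i$-th graph is $dF_i-dF_i=0$.

Put
$$
u_\pm(z)=\pm\big(q(x)-q(y)-1\big)-|y|^2 .
$$
For $x\in W^\pm$, Proposition \ref{p.F}(c) gives
\begin{equation}\label{e.dc}
\lambda=\mp Ax\cdot dy\mp Ay\cdot dx-y\cdot dx=-\tfrac12\,d^cu_\pm .
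\end{equation}
The map $f:S'\to P\setminus L$ is proper, so $X'=f(S')$ is a closed one-dimensional analytic subset of $P\setminus L$. It lies in $\widehat L$ by \eqref{e.max}. By Lemma \ref{l.thin} and Proposition \ref{p.F}(d),
\begin{equation}\label{e.close}
\big|u_\pm\mp(q(x)-1)\big|<\delta\quad\text{on }X' .
\end{equation}

Let $\beta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,2\delta]$ and to $0$ on $[3\delta,\infty)$. Put $\chi=\beta(u_+)\beta(u_-)$. By \eqref{e.close}, a point of $X'$ with $\beta'(u_\pm)\ne0$ has $x\in W^\pm$. Therefore \eqref{e.dc} gives, on the regular part of $X'$,
\begin{align*}
d(\chi\lambda)=\chi\,\omega&-\tfrac12\beta'(u_+)\beta(u_-)\,du_+\wedge d^cu_+\\
&-\tfrac12\beta(u_+)\beta'(u_-)\,du_-\wedge d^cu_-\ \ge\ \chi\,\omega .
\end{align*}
It also follows from \eqref{e.close} that $\chi(f(\zeta_0))=1$, and that $|q(x)-1|<4\delta$ on $X'\cap\{\chi\ne0\}$.

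Suppose that $\sigma x_1\ge-1/4$ on $X'$. Since $X'$ is bounded, the closure of $X'\cap\{\chi\ne0\}$ is then a compact subset of $P$. Let $\theta$ be a smooth function with compact support in $P$, equal to $1$ near this subset. The forms $\theta\chi\lambda$ and $\chi\lambda$ coincide on $X'$. Lemma \ref{l.stokes} yields
$$
0=\int_{X'}d(\theta\chi\lambda)\ge\int_{X'}\chi\,\omega>0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.path}]
The set $L\setminus I$ is a closed submanifold of $O=\cx^n\setminus I$, and $y\cdot dx$ is exact on it. Extend a primitive to a smooth function $G$ on $O$. Suppose that $\overline X\subset O$, and take a smooth $\theta$ with compact support in $O$, equal to $1$ near $\overline X$. Lemma \ref{l.stokes}, applied to $\theta\,(dG-y\cdot dx)$, gives $\int_X\omega=0$, which is impossible. Hence $\overline X$ meets $I$.

On the other hand, $\Re f$ takes no value in $I$, by \eqref{e.max} and Lemma \ref{l.thin}. So for large $k$ it takes values both outside $\overline E_k$ and inside $E_{k+1}$. Since $S$ is connected, there is a path $\gamma$ in $S$ along which $\Re f$ goes from $\Gamma_k$ to $\Gamma_{k+1}$ and stays in $\overline E_k$. If the oscillation of $\Re f_1$ on $\gamma$ is at least $1/8$, we take $\gamma_k=\gamma$.

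Otherwise there is a sign $\sigma$ with $\sigma\Re f_1>-1/8$ on all of $\gamma$. One of the indices $j=k,k+1$ has $\sigma_j=\sigma$. Let $\zeta_0$ be the end point of $\gamma$ with $\Re f(\zeta_0)\in\Gamma_j$. Then $f(\zeta_0)\in P_j$. By Lemma \ref{l.pocket}, a path in $f^{-1}(P_j)$ joins $\zeta_0$ to a point where $\sigma\Re f_1<-1/4$. We take this path as $\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (i) was established in Section \ref{s.con}.

(ii) Suppose that $f:\Sigma\to\cx^n$ is a Riemann surface attached to $L$. Then $f(\Sigma)\subset\widehat L$. We first claim that
\begin{equation}\label{e.int}
\Re f(\zeta)\notin I\quad\text{for every interior point }\zeta\text{ of }\Sigma .
\end{equation}
Otherwise $f(\zeta)=a\in I$, by Lemma \ref{l.thin}. Since $\mu(a)=0$, the harmonic function $\Re Q_a\circ f$ is nonnegative by \eqref{e.cone}. It vanishes at $\zeta$, and hence everywhere. Now \eqref{e.cone} gives $f=a$ on $\partial\Sigma$, so $f$ is constant. This proves \eqref{e.int}.

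Apply Proposition \ref{p.path} to a component $S$ of $\Sigma\setminus f^{-1}(L)$. A subsequence of the paths $\gamma_k$ converges in the Hausdorff metric to a compact connected set $C\subset\Sigma$. By the continuity of $f$ on $\Sigma$, we have $\Re f(C)\subset I$, and the oscillation of $\Re f_1$ on $C$ is at least $1/8$. Lemma \ref{l.thin} gives $f(C)\subset I$, and \eqref{e.int} gives $C\subset\partial\Sigma$. Thus $C$ contains a boundary arc. The functions $f_2,\dots,f_n$ vanish on this arc, and therefore on $\Sigma$. There is a point of $C$ where $-1<\Re f_1<1$. At interior points near it we have $\Re f\in I$, contrary to \eqref{e.int}.

\smallskip
For (iii) and (iv) we prove the following: {\it if $K\subset L$ is compact and $\widehat K$ contains a complex curve $X$ with boundary in $L$, then $\mathcal H^1(K)=\infty$.}

Let $z^0\in X$, $a=\Re z^0$ and $d=d(a)=\dist(a,I)>0$. Assume that $d$ is so small that $|a|\le2$ and $\mu(a)\le d/8$. This holds for all small $d$, by Proposition \ref{p.F}(a). We show that
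\begin{equation}\label{e.len}
\mathcal H^1\big(K\cap\{|x-a|<d/2\}\big)\ge d/32 .
\end{equation}
We have $\Re Q_a(z^0)\le0$, while $\Re Q_a\ge d^2$ on the nonempty set $\overline X\cap I$. So $\Re Q_a$ takes every value $t\in[0,d^2/16]$ on the connected set $\overline X\subset\widehat K$. The set $Q_a(\widehat K)$ lies in the polynomially convex hull of $Q_a(K)\subset\cx$, and a line which misses a compact subset of $\cx$ also misses its hull. Hence $\Re Q_a$ takes the value $t$ at some point $z\in K$. By \eqref{e.cone}, this point satisfies
$$
|x-a|^2\le2t+4\mu(a)^2<d^2/4,\qquad|y|<d/2 .
$$
In particular $z\in\B(a,d)$. On this ball $\Re Q_a$ is Lipschitz with constant $2d$, and \eqref{e.len} follows.

Let $f$ be the normalization of $X$, and let $\gamma_k$ be given by Proposition \ref{p.path}, with $k$ large. Cover $\Re f(\gamma_k)$ by finitely many of the balls $\{|x-a|<d(a)/2\}$ with $a\in\Re f(\gamma_k)$. By Vitali's lemma we can select disjoint ones, with centres $a^1,\dots,a^m$, whose threefold enlargements still cover. Projection to the $x_1$-axis gives $3\sum_jd(a^j)\ge1/8$. Let $B_k$ be the union of the selected balls. By \eqref{e.len},
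$$
\mathcal H^1\big(K\cap\{x\in B_k\}\big)\ge1/768 .
$$
Each $B_k$ is at a positive distance from $I$, and every neighbourhood of $I$ contains $B_k$ for large $k$. So infinitely many of the $B_k$ are pairwise disjoint, and $\mathcal H^1(K)=\infty$.

Taking $K=\partial X$ and using \eqref{e.max}, we obtain (iii). For (iv), let $K\subset L$ be compact, connected and of finite length, and suppose that $\widehat K\ne K$. By Section \ref{s.curves}, $\widehat K\setminus K$ is a purely one-dimensional analytic subset of $\cx^n\setminus K$, and it is not contained in $L$. An irreducible component of $\widehat K\setminus L$ is then a complex curve with boundary in $L$. Hence $\mathcal H^1(K)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.ex}]
The Whitney immersion $(p,t)\mapsto(1+it)p$ of the unit sphere of $\rl^n\times\rl$ is exact. It meets the fibre $\{x=0\}$ transversally, and only at its unique double point, which is transverse. So Step 1 of Lemma \ref{l.hom} can be omitted, and $N=2$. For the second statement, note that a compact orientable surface has trivial complexified tangent bundle, and hence a Lagrangian immersion into $\cx^2$.
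\end{proof}

\section{Cluster sets of discs of finite area: proof of Theorem \ref{t.pos}}

In this section $L$ is the image of an arbitrary smooth Lagrangian immersion of a compact $n$-manifold into $\cx^n$. For a bounded analytic disc $f$, let $C(f,1)$ be the set of limits of the convergent sequences $f(\zeta_j)$ with $\zeta_j\in\D$ and $\zeta_j\to1$. It is compact and connected, being a decreasing intersection of compact connected sets. We use the following result of Shafikov and Sukhov \cite[Prop. 6.4]{SS1}, which is based on \cite{Al1}.

\begin{theorem}\label{t.A}
There is a nonconstant bounded holomorphic map $f:\D\to\cx^n$ with $\int_\D f^*\omega<\infty$, which extends smoothly to $\overline\D\setminus\{1\}$ and satisfies $f(\partial\D\setminus\{1\})\subset L$ and $C(f,1)\subset L$.
\end{theorem}

\begin{prop}\label{p.cl}
For every $f$ as in Theorem \ref{t.A}, the set $C(f,1)$ is either a single point or a subset of $\Sing(L)$.
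\end{prop}

The proof uses the fact that a curve cannot run close to the smooth part of $L$ without moving a definite distance away from it.

\begin{lemma}\label{l.away}
Let $p\in L\setminus\Sing(L)$. For every small $r>0$ there is $\eta>0$ with the following property. Every purely one-dimensional closed analytic subset $X$ of $\B(p,3r)\setminus L$ which meets $\B(p,r/2)$ contains a point at distance at least $\eta$ from $L$.
\end{lemma}

\begin{proof}
For small $r$, the nearest point projection $\pi$ to $L$ is smooth near $\overline{\B(p,3r)}$, and $\rho=|z-\pi(z)|^2$ is strictly plurisubharmonic there. Fix $c\ge1$ so large that
$$
u=c\rho-|\pi(z)-p|^2
$$
is strictly plurisubharmonic on this ball. At a point of $L$ the differential $du$ vanishes on the normal space. This space is $i\,TL$, because $L$ is Lagrangian. Hence the pull-back of $d^cu$ to $L$ vanishes.

Put $\eta=r/\sqrt c$ and suppose that $\rho<\eta^2$ on $X$. At a point of $X$ where $u>-r^2$ we have $|\pi(z)-p|^2<2r^2$, and so $|z-p|<(1+\sqrt2)r$. Let $\beta$ be smooth and nondecreasing, zero on $(-\infty,-r^2]$ and positive elsewhere. Let $\theta$ be smooth, compactly supported in $\B(p,3r)$, and equal to $1$ on $\B(p,5r/2)$. Lemma \ref{l.stokes}, applied to $\theta\beta(u)\,d^cu$, gives
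$$
\int_X\big(\beta'(u)\,du\wedge d^cu+\beta(u)\,dd^cu\big)=0 .
$$
The integrand is nonnegative. It is positive on $X\cap\B(p,r/2)$, since $|\pi(z)-p|\le2|z-p|<r$ there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.cl}]
Let $T_t=\D\cap\{|\zeta-1|=t\}$, and let $l(t)$ be the length of the path $f|_{T_t}$. By the Cauchy--Schwarz inequality,
$$
\int_0^1\frac{l(t)^2}{\pi t}\,dt\le\int_\D f^*\omega<\infty .
$$
So there is a sequence $t_j\downarrow0$ with $l(t_j)\to0$. Passing to a subsequence, we may assume that the sets $f(T_{t_j})$ converge to a point $p_0$.

Suppose that $C(f,1)$ contains a point $p\notin\Sing(L)\cup\{p_0\}$. Choose $r$ and $\eta$ as in Lemma \ref{l.away}, with $p_0$ outside the closure of $B=\B(p,3r)$. For large $j$ the set $f(T_{t_j})$ misses $B$. Consider the domains
$$
G_j=\D\cap\{t_{j+1}<|\zeta-1|<t_j\}.
$$
For large $j$ the map $f$ is continuous on $\overline G_j$ and sends $\partial G_j$ into $L\cup(\cx^n\setminus B)$. Hence it maps $G_j\cap f^{-1}(B\setminus L)$ properly to $B\setminus L$. The image $X_j$ is a closed analytic subset, which is empty or purely one-dimensional.

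Since $p\in C(f,1)$ and $f^{-1}(L)$ is nowhere dense, $X_j$ meets $\B(p,r/2)$ for infinitely many $j$. For these $j$, Lemma \ref{l.away} gives points $\zeta_j\in G_j$ with $\dist(f(\zeta_j),L)\ge\eta$. This contradicts $C(f,1)\subset L$. Thus $C(f,1)\subset\Sing(L)\cup\{p_0\}$. The proposition follows, because $C(f,1)$ is connected and $\Sing(L)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pos} and Corollary \ref{c.rem}]
Take $f$ from Theorem \ref{t.A}. If $\Sing(L)$ is totally disconnected, then the connected set $C(f,1)$ is a point by Proposition \ref{p.cl}. So $f$ is continuous on $\overline\D$, and $f(\partial\D)\subset L$.

If $L$ is as in Theorem \ref{t.main}, then $C(f,1)$ is not a point, by part (ii) of that theorem. By Proposition \ref{p.cl} it is a compact connected subset of the segment $\Sing(L)$, and hence a nondegenerate segment.
\end{proof}

\end{document}
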